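# Social Learning with Private Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast finitely many Bayesian agents aggregate their information when each privately observes noisy signals of the others' actions. The state and the initial signals are Gaussian, and agents repeatedly act on their posterior means. On every strongly connected network, unless some agent knows the pooled estimate at the outset, each agent's excess mean squared error has exact order $t^{-1/3}$. This is true for two agents, who would learn at rate $1/t$ if the noise were public, and it is true however small the private part of the noise is. It reverses the conclusion for a continuum of agents, where private observation removes slow learning. For agents who observe local averages on an undirected network we also find the exact constant, which is governed by hitting times of a random walk. Extensions cover coordination motives and communication by posterior sampling.

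## 1 Introduction

People learn much of what they know by watching one another, and how quickly this pools their information is a basic question in economics. Most answers rest on one of two simplifications. Either agents are negligible, so that nobody's action comes back to her through the actions of others, or each agent knows exactly how she was observed. Neither holds in a committee, a team of forecasters or a sensor network whose members can be misheard without knowing it.

Three benchmarks are known. Without noise, finitely many agents with Gaussian signals pool everything in finitely many rounds (DeMarzo, Vayanos and Zwiebel, 2003). When a continuum of agents watch a noisy public statistic of their actions, the mean squared error falls only as $t^{-1/3}$ (Vives, 1993). When they also receive *private* noisy signals of the average action, the rate $1/t$ is restored (Amador and Weill, 2012). Does private observation still cure slow learning in a finite group? Does the answer depend on the network? To our knowledge, the rate was unknown even for two agents.

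The obstacle is the infinite regress of Townsend (1983). To interpret a neighbor's action, an agent must estimate what the neighbor heard, what the neighbor thinks she herself heard, and so on. No public belief is available to close this hierarchy, and the dimension of the filtering problem grows with time.

In this paper, we find the rate for every strongly connected network and every jointly Gaussian structure of initial signals. Each agent observes noisy linear combinations of current actions. Observation errors may be correlated across agents, provided their joint covariance matrix is nonsingular.

**Echoes and slow learning.** Theorem 1 shows that every agent's loss, relative to the estimate based on all signals, has exact order $t^{-1/3}$. Mean squared disagreement is much smaller, of order $t^{-2/3}$ on average. The group therefore agrees long before it is right.

The cause is an echo. What an agent hears includes her own past actions, as misheard by others. She can subtract this echo when the noise is public. When it is private, observation errors circulate and become a common error that is hard to detect.

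**Applications.** Section 2 compares public and private noise for two forecasters. Section 5 shows that the rate is unchanged when myopic agents also want to coordinate, so that actions depend on beliefs of all orders. It also gives a rate for the posterior-sampling model of Deshpande, Mossel and Sohn (2022).

**Exact asymptotics and technical contribution.** We never compute the agents' filters. Instead, we construct a random variable that is correlated with the common error, but about which no agent learns anything new (Lemma 2). Its variance grows no faster than cumulative disagreement, which in turn is limited by how much there is left to learn.

A refinement gives the exact constant for local averages on undirected networks (Theorem 2). With identically distributed signals, the time needed to reach a given small error is proportional to the square of the network's mean hitting time, multiplied by the sum of its squared centralities.

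**Related Literature.** Slow learning from a public statistic is due to Vives (1993, 1997). Amador and Weill (2012) and Duffie, Malamud and Manso (2010) add private channels in a continuum, where no echo arises. Krishnamurthy and Rojas (2024) and Da Col and Rojas (2026) obtain polynomial rates for hierarchies of filters in which all agents adopt one agent's posterior. Our agents keep their own beliefs and condition on their whole histories.

For finite groups, Geanakoplos and Polemarchakis (1982) and Borkar and Varaiya (1982) establish agreement. Mossel, Olsman and Tamuz (2016) bound the convergence time of the noiseless Gaussian model. The closest work with noise is Deshpande, Mossel and Sohn (2022), whose agents send samples from their posteriors. Their theorems establish agreement and efficient learning in the limit, without a rate. Harel et al. (2021) and Huang, Strack and Tamuz (2024) study speed with discrete actions and a flow of fresh signals; see Bikhchandani et al. (2021) for a survey. Banerjee and Compte (2023) study noisy transmission among agents restricted to Friedkin–Johnsen rules, a form that our Bayesian agents approach (Proposition 3).

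Our upper bound combines two known ideas. Disagreement can be charged to reductions in mean squared error, as in Aaronson (2005). Agreement implies aggregation when the target is a sum of privately known terms, as in DeMarzo and Skiadas (1999) and Ostrovsky (2012). The matching lower bound and the exact constant are the main contributions.

## 2 Application: Two Forecasters

Two forecasters estimate $\theta=s_1+s_2$, where $s_1$ and $s_2$ are independent standard normal variables and forecaster $i$ knows $s_i$. At each date $t=0,1,\dots$, forecaster $i$ announces her posterior mean $m_i(t)$. The announcements are heard as
$$
y_1(t)=m_2(t)+\xi_1(t),\qquad y_2(t)=m_1(t)+\xi_2(t),
$$
where the errors are independent $N(0,\sigma^2)$ variables. By symmetry, the two have the same mean squared error $v(t)$.

**Public case.** Suppose that both forecasters see both $y_1$ and $y_2$.

**Proposition 1 (Public noise).** *In the public case, $v(t)=\sigma^2/(\sigma^2+t)$.*

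Forecaster 2 announces $s_2$ plus her estimate of $s_1$. Forecaster 1 knows that estimate and subtracts it, so each round is a fresh observation of $s_2$.

**Private case.** Suppose now that forecaster $i$ sees only $y_i$. She hears the other just as well as before, but she no longer knows how she was heard.

**Proposition 2 (Private noise).**

*(i) In the private case, $v(t)\sim\big(\sigma^2/(6t)\big)^{1/3}$.*

*(ii) Suppose instead that each forecaster sees both $y_1$ and $y_2$, each with an additional independent Gaussian error of variance $\varepsilon>0$. Then $v(t)$ has exact order $t^{-1/3}$, for every $\varepsilon>0$.*

**Comparison.** To see where the cube root comes from, consider
$$
g_t=\theta-\frac1{\sigma^2}\sum_{r<t}v(r)\big(\xi_1(r)+\xi_2(r)\big).
$$
Appendix A shows that, in the private case, forecaster $i$'s date-$t$ expectation of $g_t$ is just $s_i$. The conversation has told her nothing about it. It follows that $g_t$ has covariance one with her forecast error, and the Cauchy–Schwarz inequality gives
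$$
\frac1{v(t)}\le \operatorname{Var}(g_t)=2+\frac2{\sigma^2}\sum_{r<t}v(r)^2. \tag{1}
$$
This rules out the rate $1/t$, under which the right side would stay bounded. Read as an equality, (1) suggests $\dot v=-2v^4/\sigma^2$, whose solutions have the asymptotics in Proposition 2(i). The next two sections make this rigorous for general networks.

## 3 General Model

**Agents, Actions and Payoffs.** There are $n\ge2$ agents. A real state $\theta$ and private signals $s_1,\dots,s_n$ are jointly Gaussian with mean zero. Each $s_i$ is a finite-dimensional vector known to agent $i$. At date $t=0,1,\dots$, agent $i$ chooses $a_i(t)\in\mathbb R$ and incurs the unobserved loss $(a_i(t)-\theta)^2$. The *pooled estimate* is
$$
\theta^*=\mathbb E[\theta\mid s_1,\dots,s_n].
$$

**Information.** After acting, agent $i$ privately observes
$$
y_i(t)=A_i\,a(t)+\xi_i(t),
$$
where $a(t)$ is the vector of actions and $A_i$ is a fixed matrix with $n$ columns. The stacked errors $\xi(t)=(\xi_1(t),\dots,\xi_n(t))$ are $N(0,\Sigma_t)$, independent across dates and independent of the state and the signals. This structure is common knowledge.

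**Assumption 1.** *For some $\kappa<\infty$:*

*(i) (connectedness) there is an irreducible stochastic matrix $W$ whose $i$th row is a linear combination of the rows of $A_i$, for each $i$;*

*(ii) (bounded noise) $\Sigma_t\preceq\kappa I$ for all $t$;*

*(iii) (private noise) $\Sigma_t\succeq\kappa^{-1}I$ for all $t$;*

*(iv) (dispersed information) $\mathbb E[\theta\mid s_i]\ne\theta^*$ for every $i$.*

Part (i) holds if agents observe their neighbors in a strongly connected directed graph, either one by one or through a weighted average with positive weights. Part (iii) allows common errors of any size, as long as each observation also has an idiosyncratic error.

**Strategies and Beliefs.** Each agent plays her posterior mean,
$$
a_i(t)=m_i(t):=\mathbb E[\theta\mid s_i,y_i(0),\dots,y_i(t-1)].
$$
By induction, all variables are jointly Gaussian. We write $\langle X,Y\rangle$ for covariance and $\|X\|^2$ for variance. If $X$ is a vector, $\langle g,X\rangle$ is the vector of covariances.

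Let $G(t)$ be the linear span of the signals and of $\xi(0),\dots,\xi(t-1)$, and let $\mathcal H$ be the closure of $\bigcup_tG(t)$. Let $H_i(t)\subset G(t)$ be the span of what agent $i$ has seen before acting at $t$, with orthogonal projection $P_i(t)$. Since $\theta-\theta^*\perp\mathcal H$, we have $m_i(t)=P_i(t)\theta^*$. Define
$$
e_i(t)=\theta^*-m_i(t),\qquad v_i(t)=\|e_i(t)\|^2,\qquad D(t)=\max_{i,j}\|m_i(t)-m_j(t)\|^2 .
$$
Thus $v_i(t)$ is agent $i$'s expected loss in excess of that of the pooled estimate, and $D(t)$ measures disagreement. For $T\ge t$,
$$
v_i(t)-v_i(T)=\|m_i(T)-m_i(t)\|^2 .
$$
Throughout, $c$ and $C$ are positive constants that do not depend on time and may change from line to line.

**Remark 1 (Patient agents).** When the others use affine rules, an agent's own actions enter her later observations through a known affine map. She can subtract them, so her information does not depend on how she plays. The profile above is therefore a Nash equilibrium for every discount factor.

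## 4 Analysis: The Speed of Learning

### 4.1 Disagreement and the Hidden Direction

Any $x\in G(0)$ can be written as $\sum_jx_j$ with $x_j\in H_j(0)$. Since $e_j(t)\perp x_j$,
$$
|\langle x,e_i(t)\rangle|=\Big|\sum_j\langle x_j,e_i(t)-e_j(t)\rangle\Big|\le C_x\sqrt{D(t)}. \tag{2}
$$
Taking $x=\theta^*$ gives $v_i(t)\le C\sqrt{D(t)}$. So errors force disagreement. Disagreement in turn forces learning, at a rate at least proportional to $D(t)^2$.

**Lemma 1 (Upper bounds).** *Under parts (i) and (ii) of Assumption 1, for all $i$ and $t\ge1$,*
$$
v_i(t)\le Ct^{-1/3}\qquad\text{and}\qquad\sum_{r<t}D(r)\le Ct^{1/3}.
$$
*If, in addition, part (iv) fails, then $v_i(t)\le C/t$.*

For a lower bound, think of $g\in\mathcal H$ as a perturbation that moves each variable $X$ by $\langle g,X\rangle$. The cost of the perturbation is $\|g\|^2$. Private noise lets us show a different perturbation $h_i$ to each agent, by adjusting her observation errors.

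**Lemma 2 (Hidden direction).** *Suppose that each $\Sigma_t$ is nonsingular and that $a_j(t)\in H_j(t)$ for all $j$ and $t$. Let $h_1,\dots,h_n\in\mathcal H$ and $g_{t_0}\in G(t_0)$ satisfy $g_{t_0}-h_i\perp H_i(t_0)$ for all $i$. For $t\ge t_0$, define*
$$
b_i(t)=\langle h_i,\xi_i(t)\rangle+A_i\big(\langle h_i-h_j,a_j(t)\rangle\big)_{j=1}^n,\qquad
g_{t+1}=g_t+b(t)^\top\Sigma_t^{-1}\xi(t), \tag{3}
$$
*where $b(t)$ stacks the $b_i(t)$. Then $g_t-h_i\perp H_i(t)$ for all $i$ and $t\ge t_0$. Consequently,*
$$
v_i(t)\,\|g_t\|^2\ \ge\ \big(\langle g_{t_0},\theta^*\rangle-\langle h_i,m_i(t)\rangle\big)^2,
\qquad
\|g_t\|^2=\|g_{t_0}\|^2+\sum_{r=t_0}^{t-1}b(r)^\top\Sigma_r^{-1}b(r). \tag{4}
$$

We apply the lemma to a perturbation that moves $\theta^*$ but leaves every current estimate unchanged. Such a perturbation always exists after finitely many rounds.

**Lemma 3 (Estimates do not reveal the pooled estimate).** *Under Assumption 1, there is $t_0\ge1$ such that $\theta^*\notin\operatorname{span}\{m_1(t_0),\dots,m_n(t_0)\}$.*

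### 4.2 The Cube-Root Law

For the perturbation just described, $|b(t)|^2$ is at most a constant times $D(t)$. Lemma 1 then bounds its total cost by $Ct^{1/3}$, and the upper and lower bounds meet.

**Theorem 1 (Speed of learning).** *Under Assumption 1, there are $c,C>0$ and $t_0\ge1$ such that:*

*(i) $ct^{-1/3}\le v_i(t)\le Ct^{-1/3}$ for all $i$ and $t\ge1$;*

*(ii) $ct^{1/3}\le\sum_{r<t}D(r)\le Ct^{1/3}$ for all $t\ge1$;*

*(iii) $\operatorname{Var}\big(\theta^*\mid a(t_0),\dots,a(t)\big)\ge ct^{-1/3}$ for all $t\ge t_0$.*

The exponent depends neither on the network nor on the correlation of the signals. By (iii), even an outsider who observes all actions from $t_0$ on, without noise, cannot improve on it. Neither private noise nor dispersed information can be dropped, by Proposition 1 and Lemma 1 respectively.

### 4.3 Exact Asymptotics on Undirected Networks

The network does affect the constant. Let $\omega=(\omega_{ij})$ be symmetric nonnegative weights on a connected graph, normalized so that $\sum_{i,j}\omega_{ij}=1$. Put
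$$
\pi_i=\sum_j\omega_{ij},\qquad W_{ij}=\omega_{ij}/\pi_i,\qquad L=\operatorname{diag}(\pi)-\omega .
$$
Agents *observe local averages* if $y_i(t)=\sum_jW_{ij}a_j(t)+\xi_i(t)$.

Suppose that the stacked vector of signals has a nonsingular covariance matrix. Then $\theta^*=\sum_i\theta_i$ for unique $\theta_i\in H_i(0)$. Define
$$
\alpha_i=\frac{\langle\theta_i,\theta^*\rangle}{\|\theta^*\|^2},\qquad
\tilde\theta_i=\theta_i-\alpha_i\theta^*,\qquad
R=\sum_{i,j}L^+_{ij}\langle\tilde\theta_i,\tilde\theta_j\rangle ,
$$
where $L^+$ is the Moore–Penrose inverse of $L$. The variable $\tilde\theta_i$ is the part of agent $i$'s contribution that $\theta^*$ does not predict. The $\tilde\theta_i$ sum to zero, and by Assumption 1(iv) they do not all vanish. Hence $R>0$. It is the expected energy dissipated when currents $\tilde\theta_i$ enter an electrical network with conductances $\omega$.

**Theorem 2 (Exact constant).** *Suppose that Assumption 1 holds, agents observe local averages, the signals have a nonsingular covariance matrix, and $\Sigma_t\to\Sigma$. Let $\bar\sigma^2=\pi^\top\Sigma\pi$. Then, for every agent $i$,*
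$$
\lim_{t\to\infty}t^{1/3}v_i(t)=\bar v:=\Big(\frac{R^2\bar\sigma^2}{3}\Big)^{1/3}.
$$

The limit is the same for all agents, whatever their positions. In the standard specification it has a simple form.

**Corollary 1 (Hitting times).** *Let agents observe local averages with independent errors of variance $\sigma^2>0$. Let $s_i=\theta+\eta_i$, where $\theta$ has precision $p_0$ and the $\eta_i$ are independent of $\theta$ and of each other, with precision $p_s$. Let $\mathcal T$ be the expected time for the Markov chain $W$ to reach $j$ from $i$, averaged over all $n^2$ pairs $(i,j)$. Then*
$$
v_i(t)\sim\left(\frac{n^2p_s^2\,\sigma^2}{3(p_0+np_s)^4}\cdot\frac{\mathcal T^2\sum_j\pi_j^2}{t}\right)^{1/3}.
$$

The network enters only through $\mathcal T^2\sum_j\pi_j^2$. With equal weights on edges, this factor has order $n$ for the complete graph, $n^2$ for the star, and $n^3$ for the cycle.

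The proof of Theorem 2 also identifies the part of disagreement that persists.

**Proposition 3 (Persistent disagreement).** *Under the hypotheses of Theorem 2, let $\bar m_i$ be the average of $m_i(r)$ over $t\le r<\lfloor(1+\delta)t\rfloor$. Then*
$$
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ t^{1/3}\Big\|\bar m_i-\sum_jW_{ij}\bar m_j-\frac{\bar v\,t^{-1/3}}{R\pi_i}\,\tilde\theta_i\Big\|=0 .
$$

In the setting of Corollary 1, $\tilde\theta_i$ is proportional to $s_i$ minus the average signal. On average, then, an agent holds the opinion of her neighbors, tilted toward her own signal. This resembles the steady state of Friedkin and Johnsen (1990), with a tilt that vanishes like $t^{-1/3}$ and is inversely proportional to centrality.

## 5 Extensions

### 5.1 Coordination Motives

Suppose that the matrix $W$ in Assumption 1 has zero diagonal, and that agent $i$ myopically minimizes the expectation of
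$$
(1-\rho)\big(a_i(t)-\theta\big)^2+\rho\Big(a_i(t)-\sum_jW_{ij}a_j(t)\Big)^2,\qquad |\rho|<1 .
$$
Actions are complements if $\rho>0$ and substitutes if $\rho<0$. They now depend on beliefs of every order. We continue to write $m_i(t)$ for the posterior mean and $v_i(t)=\|\theta^*-m_i(t)\|^2$.

**Proposition 4.** *Under Assumption 1, there is a unique square-integrable path of myopic equilibrium play. Along it, both $v_i(t)$ and $\|a_i(t)-\theta^*\|^2$ have exact order $t^{-1/3}$, for every $i$.*

### 5.2 Posterior Sampling

In Deshpande, Mossel and Sohn (2022), agents live on a connected undirected graph. At each date, each agent draws one sample from her posterior and sends it to all her neighbors. She conditions on her signal and on the samples she has received.

Take the scalar Gaussian case $s_i=\theta+\eta_i$, where $\theta$ and the $\eta_i$ are independent with positive variances. All neighbors of an agent hear the same error, so Assumption 1(iii) generally fails. The method still applies.

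**Proposition 5.** *In this model, $v_i(t)\le Ct^{-1/3}$ on every connected graph. On every connected bipartite graph, and so on every tree, $v_i(t)$ has exact order $t^{-1/3}$.*

## 6 Conclusion

In a finite group, private observation noise produces slow learning. It does so on every strongly connected network, and an arbitrarily small amount suffices. The two-forecaster example shows that telling agents exactly how they were heard can change the rate even when they hear each other no better.

We close with the limits of the analysis. First, the proofs use only second moments. They therefore apply to agents who use best linear predictors under other distributions, but not to exact Bayesian inference outside the Gaussian class. Second, the exponent is general, whereas the constant is found only for local averages on undirected networks. Third, we have not proved a lower bound for posterior sampling on graphs with odd cycles. Finally, patient agents with coordination motives would want to influence each other's beliefs, and Proposition 4 does not cover them.

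## Appendix A: Proofs for Section 2

**Proof of Proposition 1.** Suppose that the public history before $t$ is informationally equivalent to $(s_1+\xi_2(r),\,s_2+\xi_1(r))_{r<t}$. This is trivially true at $t=0$. Given that history, $s_1$ and $s_2$ are independent, so $m_i(t)$ equals $s_i$ plus a public term. The claim therefore holds at $t+1$. Each forecaster thus has $t$ conditionally independent observations of the other's signal, and her posterior precision is $1+t/\sigma^2$. ∎

**Proof of (1).** Since $e_2(r)\perp s_2$, we have $\langle s_1,e_2(r)\rangle=\langle\theta,e_2(r)\rangle=v(r)$. Hence
$$
\langle s_1,m_2(r)\rangle=1-v(r),\qquad\langle s_2,m_2(r)\rangle=1,
$$
and symmetrically for $m_1(r)$. Apply Lemma 2 with $t_0=0$, $g_0=\theta$ and $h_i=s_i$. Then $b_i(r)=-v(r)$, so (3) produces the variable $g_t$ of Section 2, and $P_i(t)g_t=s_i$. Since $\langle g_0,\theta\rangle-\langle h_i,m_i(t)\rangle=2-1$, inequality (4) gives (1). ∎

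**Proof of Proposition 2.** For (i), apply Theorem 2 with $\omega_{12}=\omega_{21}=1/2$. Here $\tilde\theta_1=-\tilde\theta_2=(s_1-s_2)/2$ and $L^+=L$. So $R=\frac12\|\tilde\theta_1-\tilde\theta_2\|^2=1$ and $\bar\sigma^2=\sigma^2/2$. For (ii), take $A_1=A_2=I$. Then $\Sigma_t\succeq\varepsilon I$, and Theorem 1 applies. ∎

## Appendix B: Proofs for Section 4

**Preliminary results.** We use three standard facts.

- *Helly's selection theorem.* A sequence of monotone functions on $(0,\infty)$ that is bounded at each point has a pointwise convergent subsequence.
- *Lebesgue's theorem.* A nondecreasing function $f$ is differentiable almost everywhere, and $f(x')-f(x)\ge\int_x^{x'}f'$ for $x<x'$.
- *The commute-time identity* (Chandra et al., 1996). With the normalization of Section 4.3, the expected time for the chain $W$ to go from $i$ to $j$ and back is $L^+_{ii}+L^+_{jj}-2L^+_{ij}$.

**Proof of Lemma 1.** Let $\pi$ be the stationary distribution of $W$, which is strictly positive, and let $V(t)=\sum_i\pi_iv_i(t)$.

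By Assumption 1(i), $H_i(t+1)$ contains a variable $z_i$ equal to $\sum_jW_{ij}m_j(t)$ plus a fixed linear function of $\xi_i(t)$. By Assumption 1(ii) and $\|m_j(t)\|\le\|\theta^*\|$, we have $\|z_i\|\le C$. Put $K_i=\langle e_i(t),z_i\rangle$. Since $e_i(t+1)\perp z_i$,
$$
K_i^2=\langle m_i(t+1)-m_i(t),z_i\rangle^2\le C\big(v_i(t)-v_i(t+1)\big).
$$

On the other hand, $e_i(t)$ is orthogonal to $\xi(t)$ and to $m_i(t)$. Suppressing $t$,
$$
K_i=\sum_jW_{ij}\langle e_i,e_i-e_j\rangle=\tfrac12\sum_jW_{ij}\big(\|m_i-m_j\|^2+v_i-v_j\big).
$$
When we average with weights $\pi_i$, the terms $v_i-v_j$ cancel by stationarity. Irreducibility and the triangle inequality along paths then give
$$
\sum_i\pi_iK_i=\tfrac12\sum_{i,j}\pi_iW_{ij}\|m_i-m_j\|^2\ge cD(t).
$$
By Jensen's inequality,
$$
D(t)^2\le C\big(V(t)-V(t+1)\big). \tag{B.1}
$$

By (2), $V(t)^2\le CD(t)$, so $V(t)-V(t+1)\ge cV(t)^4$. As long as $V(t+1)>0$, convexity of $x\mapsto x^{-3}$ gives $V(t+1)^{-3}-V(t)^{-3}\ge3c$. Hence $V(t)\le Ct^{-1/3}$.

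Next, (B.1) and the Cauchy–Schwarz inequality give
$$
\sum_{r=t}^{2t-1}D(r)\le\sqrt{CtV(t)}\le Ct^{1/3}.
$$
Summing over $t=1,2,4,\dots$ proves the second bound.

Finally, if $m_k(0)=\theta^*$ for some $k$, then $m_k(t)=\theta^*$ for all $t$, so $V(t)\le D(t)$. Now (B.1) gives $V(t)-V(t+1)\ge cV(t)^2$, and so $V(t)\le C/t$. ∎

**Proof of Lemma 2.** Suppose that $g_t\in G(t)$ and $g_t-h_j\perp H_j(t)$ for all $j$. Since $\xi(t)\perp G(t)$, we also have $g_{t+1}-h_j\perp H_j(t)$. In particular, $\langle g_{t+1},a_j(t)\rangle=\langle h_j,a_j(t)\rangle$. By construction, $\langle g_{t+1},\xi(t)\rangle=b(t)$. Therefore
$$
\langle g_{t+1},y_i(t)\rangle=A_i\big(\langle h_j,a_j(t)\rangle\big)_j+b_i(t)
=A_i\langle h_i,a(t)\rangle+\langle h_i,\xi_i(t)\rangle=\langle h_i,y_i(t)\rangle .
$$
So $g_{t+1}-h_i\perp H_i(t+1)$, which completes the induction.

The increments of $g_t$ are orthogonal to each other and to $G(t_0)$, which contains $g_{t_0}$ and $\theta^*$. This gives the formula for $\|g_t\|^2$, and also
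$$
\langle g_t,e_i(t)\rangle=\langle g_{t_0},\theta^*\rangle-\langle h_i,m_i(t)\rangle .
$$
The Cauchy–Schwarz inequality now gives (4). ∎

**Proof of Lemma 3.** We have $v_i(0)>0$ by Assumption 1(iv), and $v_i(t)\to0$ by Lemma 1. So there is a date $t_0$ by which every agent has changed her estimate at least once. Let $\tau_i\in\{1,\dots,t_0\}$ be the last date up to $t_0$ with $m_i(\tau_i)\neq m_i(\tau_i-1)$.

Then $m_i(t_0)=m_i(\tau_i)$ belongs to $H_i(\tau_i)$ but not to $H_i(\tau_i-1)$. Hence, for some vector $k_i\ne0$,
$$
m_i(t_0)-k_i^\top\xi_i(\tau_i-1)\in G(\tau_i-1).
$$

Suppose that $\theta^*=\sum_i\lambda_im_i(t_0)$. Since $\theta^*\ne0$, we may define $\tau=\max\{\tau_i:\lambda_i\ne0\}$. Project the equation onto the span of $\xi(\tau-1)$, which is orthogonal to $G(\tau-1)$. This yields
$$
\sum_{i:\,\tau_i=\tau}\lambda_ik_i^\top\xi_i(\tau-1)=0,
$$
contradicting the nonsingularity of $\Sigma_{\tau-1}$. ∎

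### B.1 Proof of Theorem 1

The upper bounds are Lemma 1. Take $t_0$ from Lemma 3, and let $g_{t_0}$ be the component of $\theta^*$ orthogonal to all the $m_j(t_0)$. Then $\gamma:=\langle g_{t_0},\theta^*\rangle>0$.

Apply Lemma 2 with $h_i=P_i(t_0)g_{t_0}$. Since $h_i\in H_i(t_0)$, for $t\ge t_0$ we have $\langle h_i,\xi_i(t)\rangle=0$ and
$$
\langle h_i,m_i(t)\rangle=\langle h_i,m_i(t_0)\rangle=\langle g_{t_0},m_i(t_0)\rangle=0. \tag{B.2}
$$
It follows that
$$
\langle h_i-h_j,m_j(t)\rangle=\langle h_i,m_j(t)-m_i(t)\rangle ,
$$
so $|b(t)|^2\le CD(t)$. By Assumption 1(iii) and Lemma 1, $\|g_t\|^2\le Ct^{1/3}$. Then (4) gives $v_i(t)\ge c\gamma^2t^{-1/3}$ for $t\ge t_0$. Monotonicity of $v_i$ extends the bound to all $t\ge1$, proving (i).

The lower bound in (ii) follows from $D(r)\ge cv_i(r)^2\ge cv_i(t)^2$ for $r<t$.

For (iii), note that $\langle g_t,m_j(r)\rangle=\langle h_j,m_j(r)\rangle=0$ whenever $t_0\le r\le t$. So the squared distance from $\theta^*$ to the span of these actions is at least $\gamma^2/\|g_t\|^2$. ∎

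### B.2 Proof of Theorem 2

Fix an agent $k$ and write $v=v_k$.

**Step 1:** *Express the error through the Dirichlet form.* For $f,f'\in\mathcal H^n$, define
$$
\mathcal L(f,f')=\sum_{i,j}L_{ij}\langle f_i,f'_j\rangle=\tfrac12\sum_{i,j}\omega_{ij}\langle f_i-f_j,f'_i-f'_j\rangle .
$$
This form is symmetric and positive semidefinite. Let $h^*=L^+\tilde\theta$. Since $\sum_i\tilde\theta_i=0$, we have $Lh^*=\tilde\theta$ and $\mathcal L(h^*,h^*)=R$. Each $h_i^*$ is orthogonal to $\theta^*$.

Note that $\langle\theta_i,m_i(t)\rangle=\langle\theta_i,\theta^*\rangle$, that $\langle\theta^*,m_i(t)\rangle=\|\theta^*\|^2-v_i(t)$, and that $\sum_i\alpha_i=1$. Therefore
$$
u(t):=\mathcal L(h^*,m(t))=\sum_i\langle\tilde\theta_i,m_i(t)\rangle=\sum_i\alpha_iv_i(t).
$$
By Lemma 1,
$$
(v_i(t)-v(t))^2=\langle e_i(t)-e_k(t),e_i(t)+e_k(t)\rangle^2\le C(1+t)^{-1/3}D(t).
$$
Each dyadic block of dates contributes a bounded amount to the sum of the right side. Hence, for $T\ge2$,
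$$
\sum_{t<T}\big(u(t)-v(t)\big)^2\le C\log T. \tag{B.3}
$$

**Step 2:** *Bound disagreement summed over a window.* Let $r<T$. We have
$$
(Lm(r))_i=\pi_i\big(m_i(r)-y_i(r)+\xi_i(r)\big),
$$
and these variables sum to zero over $i$. Also, $e_i(T)$ is orthogonal to $m_i(r)$ and $y_i(r)$, while $\theta^*\perp\xi(r)$. It follows that
$$
\mathcal L(m(T),m(r))=-\sum_i\langle e_i(T),(Lm(r))_i\rangle=\sum_i\pi_i\langle m_i(T),\xi_i(r)\rangle . \tag{B.4}
$$

For $t<T$, put $\Xi_i=\sum_{r=t}^{T-1}\xi_i(r)$ and $\bar\sigma_t^2=\sup_{r\ge t}\pi^\top\Sigma_r\pi$. Sum (B.4) over $r$ and use $m_k(t)\perp\Xi_i$:
$$
\begin{aligned}
\sum_{r=t}^{T-1}\mathcal L(m(T),m(r))
&=\Big\langle m_k(T)-m_k(t),\sum_i\pi_i\Xi_i\Big\rangle+\sum_i\pi_i\langle m_i(T)-m_k(T),\Xi_i\rangle\\
&\le\bar\sigma_t\sqrt{(T-t)(v(t)-v(T))}+C\sqrt{(T-t)D(T)} .
\end{aligned}
$$

Now fix $x,\delta>0$. For large $N$, let $t=\lfloor Nx\rfloor$, let $J$ be the set of dates $t\le T<\lfloor N(x+\delta)\rfloor$, and let $M=\sum_{T\in J}m(T)$. Expand $\mathcal L(M,M)$. By Lemma 1, the diagonal terms contribute $O(N^{1/3})$, and
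$$
\sum_{T\in J}\sqrt{(T-t)D(T)}\le|J|\Big(\sum_{T\in J}D(T)\Big)^{1/2}=O(N^{7/6}).
$$
Together with the Cauchy–Schwarz inequality $\mathcal L(h^*,M)^2\le R\,\mathcal L(M,M)$, this gives
$$
\frac1R\Big(\sum_{T\in J}u(T)\Big)^2\le\mathcal L(M,M)\le2\bar\sigma_t\sum_{T\in J}\sqrt{(T-t)(v(t)-v(T))}+O(N^{7/6}). \tag{B.5}
$$

**Step 3:** *Prove the upper bound.* Let $w_N(x)=N^{1/3}v(\lfloor Nx\rfloor)$. By Theorem 1 and Helly's theorem, every sequence $N\to\infty$ has a subsequence along which $w_N$ converges pointwise to a finite, positive, nonincreasing function $w$ on $(0,\infty)$.

By (B.3), $\sum_{T\in J}|u(T)-v(T)|=o(N^{2/3})$. Divide (B.5) by $N^{4/3}$ and use bounded convergence along the subsequence:
$$
\frac1R\Big(\int_0^\delta w(x+z)\,dz\Big)^2\le2\bar\sigma\int_0^\delta\sqrt{z\,\big(w(x)-w(x+z)\big)}\,dz . \tag{B.6}
$$
At a point $x$ where $w$ is differentiable, divide by $\delta^2$ and let $\delta\to0$. This gives $w(x)^2/R\le\bar\sigma\sqrt{-w'(x)}$, that is,
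$$
(w^{-3})'(x)\ge\frac3{R^2\bar\sigma^2}=\bar v^{-3}.
$$
The function $w^{-3}$ is positive and nondecreasing, so Lebesgue's theorem gives $w(1)^{-3}\ge\bar v^{-3}$. Since the sequence was arbitrary,
$$
\limsup_{t\to\infty}t^{1/3}v(t)\le\bar v. \tag{B.7}
$$

**Step 4:** *Choose a nearly optimal hidden direction.* If we applied Lemma 2 with $h=h^*$, the required adjustment of the noise would be
$$
\beta_i(t)=\sum_jW_{ij}\langle h_i^*-h_j^*,m_j(t)\rangle .
$$
By symmetry of $\omega$, we have $\pi^\top\beta(t)=-u(t)$. The asymptotically cheapest vector with this weighted sum is $-u(t)\nu$, where $\nu=\Sigma\pi/\bar\sigma^2$. It satisfies
$$
\pi^\top\nu=1,\qquad\nu^\top\Sigma^{-1}\nu=1/\bar\sigma^2 .
$$
We now modify $h^*$ slightly so as to replace $\beta(t)$ by $-u(t)\nu$.

The range of $I-W$ is $\{z:\pi^\top z=0\}$. Using a fixed linear right inverse on this range, define $\varphi(t)\in\mathbb R^n$ with
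$$
(I-W)\varphi(t)=-u(t)\nu-\beta(t).
$$
The entries of the right side are fixed linear combinations of the numbers $\langle h_l^*,m_j(t)\rangle$. So there are $x_{ij}\in\operatorname{span}\{h_1^*,\dots,h_n^*\}$, independent of $t$, such that
$$
\varphi_i(t)=\sum_j\langle x_{ij},m_j(t)\rangle .
$$
In particular, $x_{ij}\perp\theta^*$.

Let $\Pi_j(t_1)$ be the projection onto the closed span of $\{m_j(t):t\ge t_1\}$. This space contains $\theta^*=\lim_tm_j(t)$. It is spanned by the mutually orthogonal variables $m_j(t_1)$ and $\Delta_j(t)=m_j(t+1)-m_j(t)$, $t\ge t_1$. Hence, for large $t_1$,
$$
\|\Pi_j(t_1)x_{ij}\|^2=\frac{\langle x_{ij},m_j(t_1)\rangle^2}{\|m_j(t_1)\|^2}
+\sum_{t\ge t_1:\ \Delta_j(t)\ne0}\frac{\langle x_{ij},\Delta_j(t)\rangle^2}{\|\Delta_j(t)\|^2}.
$$
As $t_1\to\infty$, the first term tends to zero because $x_{ij}\perp\theta^*$. The second tends to zero by Bessel's inequality.

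Given $\varepsilon>0$, choose $t_1$ so that all these norms are at most $\varepsilon$, and put $q_i=\sum_j\Pi_j(t_1)x_{ij}$. Then $q_i\perp\theta^*$ and $\|q_i\|\le n\varepsilon$. For $t\ge t_1$ we have $\langle\Pi_j(t_1)x_{ij},m_j(t)\rangle=\langle x_{ij},m_j(t)\rangle$. So, for every agent $l$,
$$
|\langle q_i,m_l(t)\rangle-\varphi_i(t)|\le n\varepsilon\sqrt{D(t)}. \tag{B.8}
$$

**Step 5:** *Prove the lower bound.* Let $h=h^*+q$. Because the signals have a nonsingular covariance matrix, there is $g_0\in G(0)$ with $\langle g_0,s_i\rangle=\langle h_i,s_i\rangle$ for all $i$. Apply Lemma 2 with $t_0=0$. By (B.8) and the definition of $\varphi$, for $t\ge t_1$,
$$
\big|b_i(t)+u(t)\nu_i-\langle h_i,\xi_i(t)\rangle\big|\le2n\varepsilon\sqrt{D(t)} .
$$
Bessel's inequality gives $\sum_t\langle h_i,\xi_i(t)\rangle^2\le\kappa\|h_i\|^2$. By Minkowski's inequality and Lemma 1,
$$
\|g_T\|\le C_\varepsilon+C\varepsilon T^{1/6}+\Big(\sum_{t<T}u(t)^2\,\nu^\top\Sigma_t^{-1}\nu\Big)^{1/2},
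$$
where $C$ does not depend on $\varepsilon$. By (B.3) and (B.7), the last sum is at most $(3\bar v^2/\bar\sigma^2+o(1))T^{1/3}$.

Since $h_i\perp\theta^*$ for all $i$, we have $\langle h_k,m_k(T)\rangle\to0$ and
$$
\langle g_0,\theta^*\rangle=\sum_i\langle h_i,\theta_i\rangle=\sum_i\langle h_i,\tilde\theta_i\rangle\ge R-C\varepsilon .
$$
For small $\varepsilon$, inequality (4) therefore gives
$$
\liminf_{T\to\infty}T^{1/3}v(T)\ge\frac{(R-C\varepsilon)^2}{(\sqrt3\,\bar v/\bar\sigma+C\varepsilon)^2}.
$$
As $\varepsilon\to0$, the right side tends to $R^2\bar\sigma^2/(3\bar v^2)=\bar v$. Together with (B.7), this proves the theorem. ∎

### B.3 Remaining Proofs

**Proof of Corollary 1.** Here $\theta_i=\lambda s_i$ with $\lambda=p_s/(p_0+np_s)$, and $\alpha_i=1/n$. Hence
$$
\langle\tilde\theta_i,\tilde\theta_j\rangle=\frac{\lambda^2}{p_s}\Big(\mathbf 1_{\{i=j\}}-\frac1n\Big),
\qquad R=\frac{\lambda^2}{p_s}\operatorname{tr}L^+ .
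$$
Summing the commute-time identity over $i<j$ gives $n^2\mathcal T=n\operatorname{tr}L^+$. So $R=np_s\mathcal T/(p_0+np_s)^2$. Also $\bar\sigma^2=\sigma^2\sum_j\pi_j^2$, and Theorem 2 gives the formula. ∎

**Proof of Proposition 3.** Let $\bar u$ be the average of $u$ over the same window, and put $f=\bar m-(\bar u/R)h^*$. Then
$$
\mathcal L(f,f)=\mathcal L(\bar m,\bar m)-\bar u^2/R .
$$
Use (B.5) with $N=t$ and $x=1$. By Theorem 2, the limit of $w_N$ is $w(x)=\bar vx^{-1/3}$. So $\limsup_tt^{2/3}\mathcal L(f,f)$ is at most $\delta^{-2}$ times the difference between the right and left sides of (B.6). As $\delta\to0$, this bound tends to $\bar\sigma\sqrt{\bar v/3}-\bar v^2/R=0$.

To conclude, note that $\|(Lf)_i\|^2\le C\mathcal L(f,f)$ and
$$
(Lf)_i=\pi_i\Big(\bar m_i-\sum_jW_{ij}\bar m_j\Big)-\frac{\bar u}R\,\tilde\theta_i .
$$
Moreover, $t^{1/3}\bar u\to\delta^{-1}\int_1^{1+\delta}w$, which tends to $\bar v$ as $\delta\to0$. ∎

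## Appendix C: Proofs for Section 5

**Proof of Proposition 4.** At each date, suppressing $t$ and writing $\mathbb E_i$ for agent $i$'s conditional expectation, equilibrium requires
$$
a_i=(1-\rho)m_i+\rho\,\mathbb E_i\Big[\sum_jW_{ij}a_j\Big]. \tag{C.1}
$$
The right side is a contraction of modulus $|\rho|$ in the largest of the agents' $L^2$ norms, and it maps $\prod_iH_i(t)$ into itself. By induction on $t$, equilibrium play is unique, with $a_i(t)\in H_i(t)$ and $\|a_i(t)\|\le C$.

Redefine $D=\max_{i,j}\|a_i-a_j\|^2$, and put
$$
d_i=\sum_jW_{ij}a_j-a_i,\qquad Q=\tfrac12\sum_{i,j}\pi_iW_{ij}\|a_i-a_j\|^2\ge cD .
$$
Equation (C.1) says that $a_i-m_i=\frac\rho{1-\rho}P_id_i$. So $\|a_i-m_i\|$ and $\|m_i-m_j\|$ are at most $C\sqrt D$, and (2) still holds.

In the proof of Lemma 1 we now have $K_i=\langle e_i,d_i\rangle$. Write $e_i=(\theta^*-a_i)+(a_i-m_i)$. Using $\sum_i\pi_id_i=0$ and $\sum_i\pi_i\|d_i\|^2\le2Q$, we get
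$$
\sum_i\pi_iK_i=Q+\frac\rho{1-\rho}\sum_i\pi_i\|P_id_i\|^2\ge\frac{1-|\rho|}{1+|\rho|}\,Q .
$$
So (B.1) holds, and with it both bounds of Lemma 1.

The proofs of Lemmas 2 and 3 are unchanged. In the proof of Theorem 1, (B.2) now gives
$$
\langle h_i-h_j,a_j\rangle=\langle h_i,a_j-m_i\rangle-\langle h_j,a_j-m_j\rangle ,
$$
so again $|b(t)|^2\le CD(t)$. Hence $v_i(t)$ has exact order $t^{-1/3}$.

Finally, (C.1) can be written as $a_i-\theta^*=-e_i+\rho P_i\sum_jW_{ij}(a_j-\theta^*)$. Since $a_i\in H_i(t)$, it follows that
$$
v_i\le\|a_i-\theta^*\|^2\le(1-|\rho|)^{-2}\max_jv_j .\qquad∎
$$

**Proof of Proposition 5.** Agent $j$'s sample is $m_j(t)+\zeta_j(t)$, where the $\zeta_j(t)$ are Gaussian and independent of each other, the state and the signals. Their variances are the deterministic posterior variances, which lie between $\|\theta-\theta^*\|^2>0$ and $\|\theta\|^2$. Parts (i) and (ii) of Assumption 1 hold, so Lemma 1 gives the upper bound.

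Now let the graph be bipartite, with one side $B$. Define $\theta_i$ and $\tilde\theta_i$ as in Section 4.3, and let $x=\sum_{i\in B}\tilde\theta_i$. The signals are linearly independent and each has positive weight in $\theta^*$, so $x\neq0$. Put $h_i=x$ for $i\in B$ and $h_i=0$ otherwise. Choose $g_0\in G(0)$ with $\langle g_0,s_i\rangle=\langle h_i,s_i\rangle$ for all $i$.

All neighbors $i$ of an agent $j$ lie on the same side. So the number $b_j(t)=\langle h_i-h_j,m_j(t)\rangle$ does not depend on which neighbor $i$ is used, and we may define
$$
g_{t+1}=g_t+\sum_j\frac{b_j(t)}{\|\zeta_j(t)\|^2}\,\zeta_j(t).
$$
The induction in the proof of Lemma 2 gives $g_t-h_i\perp H_i(t)$ for all $i$ and $t$.

Since $x\perp\theta^*$, inequality (2) yields $|b_j(t)|=|\langle x,e_j(t)\rangle|\le C\sqrt{D(t)}$. So $\|g_t\|^2\le Ct^{1/3}$ by Lemma 1. Moreover,
$$
\langle g_t,e_i(t)\rangle=\sum_{j\in B}\langle x,\theta_j\rangle-\langle h_i,m_i(t)\rangle\longrightarrow\|x\|^2>0 .
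$$
The Cauchy–Schwarz inequality gives $v_i(t)\ge ct^{-1/3}$ for large $t$, and monotonicity extends this to all $t\ge1$. ∎
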